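\documentclass{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\D{\mathcal{D}}
\def\A{\mathcal{A}}
\def\Cay{\mathrm{Cay}}

\newtheorem{defini}{Definition}[section]
\newtheorem{prop}[defini]{Proposition}
\newtheorem{lem}[defini]{Lemma}
\newtheorem{cor}[defini]{Corollary}
\newtheorem{thm}[defini]{Theorem}

\theoremstyle{definition}
\newtheorem{rem}[defini]{Remark}
\newtheorem{ex}[defini]{Example}

\begin{document}

\title[Hamiltonian cycles in circulant digraphs]{Hamiltonian cycles in circulant digraphs:\\ the Curran--Witte conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A circulant digraph is a Cayley digraph on a finite cyclic group. A connected circulant digraph need not have a directed hamiltonian cycle: Rankin determined in 1948 when it has one in the case of outdegree two, and in 1999 Locke and Witte found infinitely many non-hamiltonian examples of outdegree three. In 1985 Curran and Witte conjectured that a hamiltonian cycle always exists when the connection set is a minimal generating set with at least three elements. We prove this conjecture. The proof is constructive. It extends the method of partial differences to base paths that miss some cosets, and uses the missed cosets to join the translates of the base path into a single cycle.
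\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper, apart from those mentioned in this overview, are finite, abelian and written additively. Given a group $G$ and a subset $S$ of $G$, the \emph{Cayley digraph} $\Cay[G:S]$ has vertex set $G$ and an arc from $g$ to $g+s$ for all $g\in G$ and $s\in S$. It is connected exactly when $S$ generates $G$, and it is called a \emph{circulant digraph} when $G$ is the cyclic group $\Z_v$. A generating set is \emph{minimal} if none of its proper subsets generates $G$; for instance $\{6,10,15\}$ is a minimal generating set of $\Z_{30}$. Paths and cycles are always directed, and a digraph is \emph{hamiltonian} if it has a cycle through all its vertices. The surveys \cite{CG,WG} describe the general problem of finding hamiltonian cycles in Cayley graphs and digraphs.

Connected undirected circulant graphs of order at least three are hamiltonian, and every connected Cayley digraph on an abelian group has a hamiltonian path \cite{HS}. On the other hand, it is a long-standing problem to decide which circulant digraphs have a hamiltonian cycle. For $|S|=2$ the answer is an arithmetic criterion due to Rankin \cite{R}. It shows, for example, that the cartesian product of two directed cycles of coprime lengths is not hamiltonian (see also \cite{TE}). For $|S|=3$ two infinite families of connected non-hamiltonian circulant digraphs were constructed by Locke and Witte \cite{LW}.

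In the positive direction, connected Cayley digraphs of prime power order are hamiltonian \cite{W}, and Curran and Witte \cite{CW} proved that so is every cartesian product of three or more nontrivial directed cycles. They conjectured that a circulant digraph is hamiltonian whenever its connection set is a minimal generating set of size at least three; we take the conjecture in the form recorded in \cite{LW}. Their theorem covers the case in which $\Z_v$ is the direct sum of the subgroups generated by the single elements of $S$. Recently Chen, Ou, Qin, Xia and Yuan \cite{COQXY} proved that connected Cayley digraphs on generalized dihedral groups are hamiltonian, but as far as we know the conjecture on cyclic groups has remained open. In this paper we prove it.

Our starting point is Buratti's method of partial differences \cite{B}, as used by Merola, Pasotti and Pellegrini \cite{MPP} to construct cyclic hamiltonian cycle systems of complete multipartite graphs. There, a hamiltonian cycle is obtained by concatenating the translates of a base path that meets each coset of a cyclic subgroup once. In the study of Cayley graphs the same principle is known as the Factor Group Lemma \cite{WG}. Some of the digraphs in the conjecture have no hamiltonian cycle of this kind, so we let the base path miss some cosets. Inserting the missed cosets permutes the translates of the path, and we have enough control over this permutation to make it cyclic.

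Section \ref{se:prel} introduces these incomplete base paths, which we call frames. In Section \ref{se:lift} we show how to lift a frame from a quotient of $G$ to a larger quotient, subject to a parity condition. In Section \ref{se:ex} we construct the frames we need and lift them to hamiltonian cycles. Our main result reads as follows.

\begin{thm}\label{th:main}
Let $S$ be a minimal generating set of $\Z_v$ with $|S|\geq 3$. Then $\Cay[\Z_v:S]$ has a directed hamiltonian cycle.
\end{thm}

The lifting step is Proposition \ref{prop:lift}, and the initial frames are given in Lemma \ref{lem:start}. Together they yield Theorem \ref{th:chain}, a sufficient condition that applies also to non-cyclic groups and to generating sets that are not minimal. Theorem \ref{th:main} is then obtained by ordering the elements of $S$ suitably.

\section{Preliminaries}\label{se:prel}

Let $N$ be a subgroup of $G$. We write $\Cay[G/N:S]$ for the digraph on $G/N$ that has, for every coset $u$ and every $s\in S$, an arc from $u$ to $u+s$ with \emph{label} $s$. Loops and parallel arcs may occur, and labels are always regarded as elements of $G$. If $P$ is a path or a cycle of this digraph, $\partial P$ denotes the multiset of the labels of its arcs, and $\Sigma(P)\in G$ denotes their sum. The \emph{inner} vertices of a path are those different from its two ends.

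\begin{rem}\label{rem:fgl}
Let $C$ be a cycle of length $t$ in $\Cay[G/N:S]$, and put $x=\Sigma(C)\in N$. Following the labels of $C$ in $G$ we get a walk $c_0,c_1,\ldots,c_t=c_0+x$. Its translates by the multiples of $x$ form a cycle of $\Cay[G:S]$, which in the notation of \cite{MPP} is $[c_0,c_1,\ldots,c_{t-1}]_x$, and $\partial C$ plays the role of its list of partial differences. The arcs of $\Cay[G:S]$ lying over the arcs of $C$ form $|N:\langle x\rangle|$ disjoint translates of this cycle. So we get a hamiltonian cycle if $C$ is hamiltonian and $x$ generates $N$.
\end{rem}

The next definition will allow us to drop both of these requirements.

\begin{defini}
Let $C$ be a cycle of $\Cay[G/N:S]$. A \emph{detour} of $C$ of \emph{size} $\ell\geq1$ is a pair $(P,P')$ of paths with $\ell$ inner vertices each and with the same initial vertex, such that $P$ is contained in $C$, no inner vertex of $P'$ lies on $C$, and $\partial P=\partial P'$.

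A \emph{frame modulo $N$} is a pair $(C,\D)$, where $C$ is a cycle of $\Cay[G/N:S]$ and $\D$ is a set of detours $(P,P')$ of $C$ such that
\begin{itemize}
\item the paths $P$ are pairwise arc-disjoint, and
\item every vertex not on $C$ is an inner vertex of exactly one of the paths $P'$.
\end{itemize}
\end{defini}

Since $G$ is abelian, the two paths of a detour have the same terminal vertex, and the same is true of their lifts to $G$ starting from a common element. The detours of a frame inherit a cyclic order from $C$. The \emph{total size} of a set of detours is the sum of their sizes.

\begin{ex}\label{ex:30}
Take $G=\Z_{30}$ and $S=\{6,10,15\}$. Modulo a subgroup of prime order, $\Cay[G:S]$ becomes a product of two directed cycles of coprime lengths with loops added, which is not hamiltonian. Hence $\Cay[G:S]$ has no hamiltonian cycle invariant under a non-zero translation.

Now let $N=\langle 15\rangle$. The sequence
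$$C=(0,10,16,26,6,12,22,2,8,18,28,4,14,24)$$
represents a cycle of $\Cay[G/N:S]$ that misses only the coset of $20$. The paths $P=[10,16,26]$ and $P'=[10,20,26]$ form a detour of size $1$, so we have a frame modulo $N$. Here $\Sigma(C)=0$.
\end{ex}

\section{Lifting results}\label{se:lift}

We first describe the permutations that arise from detours. Permutations are composed from right to left, and fixed points count as cycles. Let $n\geq 2$, give $\Z_n$ its usual cyclic order, and let $T_z$ be the translation $x\mapsto x+z$.

Let $X$ be a non-empty proper subset of $\Z_n$. For $x\in\Z_n$, let $\nu_X(x)$ be the first of the elements $x+1,x+2,\ldots,x+n$ that lies in the same part of the partition $\{X,\Z_n\setminus X\}$ as $x$. For $\ell\geq1$ put
$$\pi_{X,\ell}=T_{-\ell}\,\nu_X^{\ell}.$$

\begin{lem}\label{lem:perm}
The permutations $\pi_{X,\ell}$ have the following properties.
\begin{itemize}
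\item[(i)] The sign of $\pi_{X,\ell}$ is $(-1)^\ell$.
\item[(ii)] The restriction of $\pi_{\{w\},\ell}$ to $\Z_n\setminus\{w\}$ preserves cyclic order.
\item[(iii)] If $u\in\Z_n$ and $2\leq 2j\leq n$, then the cycle $(u,u+1,\ldots,u+2j-1)$ equals $\pi_{X,1}$ for some $X$.
\end{itemize}
\end{lem}

\begin{proof}
The permutation $\nu_X$ has two cycles and $T_{-1}$ has one, so their signs are opposite. This gives (i). The map $\nu_{\{w\}}$ rotates $\Z_n\setminus\{w\}$, which gives (ii).

For (iii) take $X=\{u+1,u+3,\ldots,u+2j-1\}$. Then $\nu_X(x)=x+2$ for $x=u,\ldots,u+2j-2$, while $\nu_X(u+2j-1)=u+1$, and $\nu_X(x)=x+1$ for every other $x$.
\end{proof}

Products of a translation and a cycle on an interval, which belong to the class considered in the next lemma, are studied in \cite{COQXY}; the related analysis of hamiltonian paths for two generators is in \cite{CW}. Both papers count primitive lattice points in order to obtain a single cycle or path. We shall only need to know how the cycles are placed.

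\begin{lem}\label{lem:consec}
Let $\sigma$ be a permutation of $\Z_n$ with $g$ cycles, and suppose that its restriction to $\Z_n\setminus\{w\}$ preserves cyclic order for some $w$. Then there is $u\in\Z_n$ such that $u,u+1,\ldots,u+g-1$ lie in pairwise distinct cycles of $\sigma$.
\end{lem}

\begin{proof}
We may assume $g\geq2$. Let $W$ be the cycle containing $w$, and let $y_0,\ldots,y_{q-1}$ be the elements outside $W$ in cyclic order, with subscripts modulo $q$. Since $\sigma$ permutes these elements preserving their cyclic order, there is an integer $e$ with $\sigma(y_i)=y_{i+e}$ for all $i$. Thus $\gcd(q,e)=g-1$, and $y_i$, $y_j$ lie in the same cycle if and only if $i\equiv j\pmod{g-1}$.

Let $W_i\subseteq W$ be the set of elements met strictly between $y_i$ and $y_{i+1}$ when moving upwards from $y_i$; if $q=1$, then $W_0=W$. By hypothesis $\sigma$ maps $W_i\setminus\{w\}$ into $W_{i+e}$. Choose the numbering so that $\sigma(w)\in W_0$. Running through $W$ from $\sigma(w)$ to $w$, we see that $W_i$ is empty unless $g-1$ divides $i$. Hence $y_1,\ldots,y_{g-1}$ are consecutive elements of $\Z_n$, and $y_1-1\in W_0$. So we can take $u=y_1-1$.
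\end{proof}

We call a non-empty set $\A$ of detours of a frame \emph{flexible} if its members can be listed in cyclic order as $D_1,\ldots,D_k$ in such a way that $D_1$ has size $1$ and, if $k\geq2$, so has $D_2$.

We come to the main tool of the paper. Its simplest instance, a detour of size $1$ with $|X|=1$, is an exchange of three arcs. Such exchanges, and the fact that they preserve the parity of the number of cycles, appear in \cite{LW}.

\begin{prop}\label{prop:lift}
Let $M$ be a subgroup of $G$, let $a\in S$ and $N=M+\langle a\rangle$, and assume $n=|N:M|\geq2$. Let $(C,\D)$ be a frame modulo $N$, and let $\A\subseteq\D$ be a flexible set of total size $\lambda$ such that
\begin{equation}\label{eq:parity}
\lambda+|N:M+\langle\Sigma(C)\rangle|\quad\text{is odd.}
\end{equation}
Then there is a frame $(C',\D')$ modulo $M$ such that
\begin{itemize}
\item $\D'$ consists of the $n$ lifts of each detour in $\D\setminus\A$, and
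\item $\partial C'$ consists of $n$ copies of $\partial C$ and $n\lambda$ copies of $a$.
\end{itemize}
In particular, if $\A=\D$ then $C'$ is a hamiltonian cycle of $\Cay[G/M:S]$.
\end{prop}

\begin{proof}
We work in $G/M$, so we may assume $M=0$. Then $N=\langle a\rangle$ has order $n$. Write $\Sigma(C)=za$, and list $\A$ as $D_1,\ldots,D_k$ according to the definition of a flexible set. Starting over the initial vertex of $D_1$, lift $C$ to a walk $c_0,c_1,\ldots,c_t=c_0+za$ in $G$. For each $(P,P')\in\A$, lift $P'$ starting from the element $c_i$ at which the lift of $P$ starts. The two lifts end at the same element.

We first explain how to cover the cosets involved in one detour $(P,P')\in\A$, of size $\ell$. Let $[p_0,\ldots,p_{\ell+1}]$ and $[p'_0,\ldots,p'_{\ell+1}]$ be the two lifts, so that $p_0=p'_0$ and $p_{\ell+1}=p'_{\ell+1}$. Choose a non-empty proper subset $X$ of $\Z_n$, and for $x\in\Z_n$ put
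$$x_i=\nu_X^i(x)-i,\qquad i=0,\ldots,\ell.$$
For each $x\in X$ define a path $R_x$ starting at $p'_0+xa$ as follows. For $i=1,\ldots,\ell$ in turn, it takes the arc from $p'_{i-1}+x_{i-1}a$ to $p'_i+x_{i-1}a$, and then follows arcs labelled $a$ (possibly none) until it reaches $p'_i+x_ia$. Finally it takes the arc to $p'_{\ell+1}+x_\ell a$. For $x\notin X$ define $R_x$ in the same way, with $p_i$ in place of $p'_i$.

As $x$ runs through $X$, the element $x_{i-1}$ runs through $X-(i-1)$, and $x_i+1$ is the successor of $x_{i-1}$ in that set. Hence the paths $R_x$ with $x\in X$ pass exactly once through each vertex of $p'_i+N$, for $1\leq i\leq\ell$. In the same way the paths $R_x$ with $x\notin X$ pass exactly once through each vertex of $p_i+N$. Moreover,
$$R_x\ \text{ runs from }\ p_0+xa\ \text{ to }\ p_{\ell+1}+\pi_{X,\ell}(x)a.$$
Since $\partial P=\partial P'$, the labels on these $n$ paths are $n$ copies of $\partial P$ together with $\ell(n-|X|)+\ell|X|=n\ell$ copies of $a$.

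Carry out this construction for each $D_j$, and call $\pi_j$ the permutation obtained. Add all the lifts of those arcs of $C$ that belong to no member of $\A$. The result is a union $F$ of disjoint cycles, which covers all of $G$ except the cosets that are inner vertices of a path $P'$ with $(P,P')\in\D\setminus\A$. The labels of $F$ are those required for $C'$. If $F$ is a single cycle, then the lifts of the members of $\D\setminus\A$ are detours of $F$ and form a frame with it.

Every cycle of $F$ meets $c_0+N$. Leaving from $c_0+xa$, it first returns to this coset at $c_0+\pi(x)a$, where
$$\pi=T_z\,\pi_k\cdots\pi_2\,\pi_1.$$
So it remains to choose the sets $X$ in such a way that $\pi$ is an $n$-cycle. Note that $T_z$ has $|N:\langle\Sigma(C)\rangle|$ cycles. We shall use the following standard fact: multiplying a permutation by a cycle whose points lie in distinct cycles of that permutation merges those cycles and leaves the others unchanged.

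Suppose $k=1$. Then $\lambda=1$, so by \eqref{eq:parity} the number $g$ of cycles of $T_z$ is even. The points $0,1,\ldots,g-1$ lie in distinct cycles of $T_z$. By Lemma \ref{lem:perm}(iii) we may take $\pi_1=(0,1,\ldots,g-1)$, and then $\pi$ is an $n$-cycle.

Suppose $k\geq2$. Put $w_3=0$, and for $j=3,\ldots,k$ use the set $X=\{w_j\}$ for $D_j$ and put $w_{j+1}=\pi_j(w_j)$. By Lemma \ref{lem:perm}(ii), the permutation
$$\sigma=T_z\,\pi_k\cdots\pi_3$$
(that is, $T_z$ when $k=2$) preserves cyclic order on $\Z_n\setminus\{0\}$. Let $g$ be its number of cycles. By Lemma \ref{lem:perm}(i),
$$g\equiv |N:\langle\Sigma(C)\rangle|+\lambda-2\pmod2,$$
so $g$ is odd. If $g=1$, take $\pi_1=\pi_2=(0,1)$. If $g\geq3$, let $u$ be as in Lemma \ref{lem:consec} and take
$$\pi_2=(u,u+1,\ldots,u+g-2),\qquad \pi_1=(u+g-2,\,u+g-1).$$
Then $\sigma\pi_2$ has exactly two cycles, one containing $u+g-2$ and the other containing $u+g-1$. All these choices are allowed by Lemma \ref{lem:perm}(iii), and in both cases $\pi=\sigma\pi_2\pi_1$ is an $n$-cycle.
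\end{proof}

\begin{ex}
We apply Proposition \ref{prop:lift} to the frame of Example \ref{ex:30}, with $M=0$ and $a=15$. The sum in \eqref{eq:parity} is $1+2$. Choosing $X=\{0\}$ we get $R_0=[10,20,5,11]$ and $R_1=[25,1,16,26]$, and hence the hamiltonian cycle
\begin{align*}
(&0,10,20,5,11,21,27,7,17,23,3,13,19,29,9,\\
&15,25,1,16,26,6,12,22,2,8,18,28,4,14,24)
\end{align*}
of $\Cay[\Z_{30}:\{6,10,15\}]$.
\end{ex}

\section{Existence of hamiltonian cycles}\label{se:ex}

We begin with frames in a quotient generated by two elements. In a sequence of labels, $b^j$ stands for $j$ consecutive copies of $b$.

\begin{lem}\label{lem:start}
Let $N$ be a subgroup of $G$ and let $b,c\in S$ satisfy $G=N+\langle b,c\rangle$. Let $L$ be the order of $b$ modulo $N$, and assume $r=|G:N+\langle b\rangle|\geq2$. Let $h_1,\ldots,h_r$ be non-negative integers with sum $h$ such that $h_i+h_{i+1}\leq L-1$ for all $i$ (subscripts modulo $r$) and
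\begin{equation}\label{eq:close}
hb\equiv r(c-b)\pmod N.
\end{equation}
Then there is a frame $(C,\D)$ modulo $N$ whose detours, in cyclic order, have as sizes the non-zero terms of $h_1,\ldots,h_r$. The multiset $\partial C$ consists of $r(L-1)-h$ copies of $b$ and $r$ copies of $c$.
\end{lem}

\begin{proof}
Let $C$ be the walk in $\Cay[G/N:S]$ that starts at $0$ and has labels
$$b^{L-1-h_1},\ c,\ b^{L-1-h_2},\ c,\ \ldots,\ b^{L-1-h_r},\ c.$$
It is closed by \eqref{eq:close}. It visits the $r$ cosets of $\langle b\rangle$ in $G/N$ one after the other, passing through $L-h_i$ distinct vertices of the $i$-th coset, so it is a cycle.

If $e_i$ is the last vertex of $C$ in the $i$-th coset, the vertices missed in that coset are $e_i+b,\ldots,e_i+h_ib$. When $h_i>0$, let $P_i$ and $P'_i$ be the paths starting at $e_i$ with labels $c,b^{h_i}$ and $b^{h_i},c$, respectively. The inner vertices of $P'_i$ are precisely these missed vertices. Since $h_i\leq L-1-h_{i+1}$, the paths $P_i$ are contained in $C$ and are pairwise arc-disjoint. So the pairs $(P_i,P'_i)$ are the required detours.
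\end{proof}

We say that $g\in G$ is \emph{odd} or \emph{even} according to the parity of the index $|G:\langle g\rangle|$. If $|G|$ is odd, all elements are odd. If $|G|$ is even and $G$ has an odd element, then the Sylow $2$-subgroup of $G$ is cyclic and the even elements are exactly those of $2G$. In particular, in $\Z_v$ with $v$ even the two words have their usual meaning.

\begin{thm}\label{th:chain}
Let $s_1,\ldots,s_d\in S$ generate the finite abelian group $G$, with $d\geq3$. Put $G_0=0$, $G_i=\langle s_1,\ldots,s_i\rangle$ and $n_i=|G_i:G_{i-1}|$. Assume that all the $n_i$ are greater than $1$, that $s_1$ is odd, and that $s_d$ is odd or $s_{d-1}$ is even. Then $\Cay[G:S]$ is hamiltonian in each of the following cases:
\begin{itemize}
\item[(a)] $n_{d-1}\geq5$ and $n_d\geq7$;
\item[(b)] $d=3$, $n_3\geq5$ and $n_3(s_3-s_2)\notin G_1$.
\end{itemize}
\end{thm}

\begin{proof}
Since $s_1$ is odd, the integers $n_2,\ldots,n_d$ are odd, and hence at least $3$. We apply Lemma \ref{lem:start} with
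$$N=G_{d-2},\quad b=s_{d-1},\quad c=s_d,\quad L=n_{d-1},\quad r=n_d.$$
As $r(c-b)\in N+\langle b\rangle$, the solutions $h$ of \eqref{eq:close} form a residue class modulo $L$. We require in addition that
\begin{equation}\label{eq:h}
h\text{ is even if $c$ is odd},\qquad h\text{ is odd if $c$ is even}.
\end{equation}
Since $L$ is odd, the two requirements determine a residue class modulo $2L$.

In case (a) choose $h$ in this class with $4\leq h\leq 2L+3$. Since $L\geq 5$ we have $h-4\leq3(L-2)$, so we can take
$$(h_1,\ldots,h_r)=(1,1,\alpha,1,\beta,1,\gamma,0,\ldots,0)$$
with $0\leq\alpha,\beta,\gamma\leq L-2$ and $\alpha+\beta+\gamma=h-4$. In case (b) the solutions of \eqref{eq:close} are not multiples of $L$, so we can choose $1\leq h\leq2L-1$. For $h=1$, $h=2$ and $h\geq3$ we take, respectively,
$$(1,0,\ldots,0),\qquad (1,1,0,\ldots,0),\qquad (1,1,\alpha,1,\beta,0,\ldots,0),$$
where $0\leq\alpha,\beta\leq L-2$ and $\alpha+\beta=h-3$. The final string of zeros may be empty. All these sequences satisfy $h_i+h_{i+1}\leq L-1$.

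We obtain a frame $(C,\D)$ modulo $G_{d-2}$ with the following properties:
\begin{itemize}
\item[(F1)] $\D$ is flexible;
\item[(F2)] the total size of $\D$ is congruent to $h$ modulo $2$;
\item[(F3)] $\Sigma(C)\in c+hb+2G$.
\end{itemize}

We claim that there is a frame modulo $G_1$ with the same three properties. For $d=3$ we already have one, so let $d\geq4$; then we are in case (a). We apply Proposition \ref{prop:lift} with $M=G_{i-1}$ and $a=s_i$ for $i=d-2,d-3,\ldots,2$ in turn. In each of these steps $n_i$ is odd, so condition \eqref{eq:parity} just says that $\A$ has even total size.

In the first step, let $\A$ consist of all the detours except the one given by $h_4$ if $h$ is odd, and of all except the two given by $h_4$ and $h_6$ if $h$ is even. This set is flexible and has even total size. The new frame has at least three detours, all of size $1$. In each later step let $\A$ consist of any two detours. Since $n_i\geq3$, the new frame again has at least three detours, all of size $1$. So (F1) holds throughout. Each step replaces the total size $\tau$ of the detours by $n_i(\tau-\lambda)$, and $\Sigma(C)$ by $n_i\Sigma(C)+n_i\lambda s_i$, where $n_i$ is odd and $\lambda$ is even. Hence (F2) and (F3) are preserved too, and the claim is proved.

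Let $(C,\D)$ now denote this frame modulo $G_1$. Since $|G:G_1|$ is odd, the index $|G_1:\langle\Sigma(C)\rangle|$ is odd if and only if $\Sigma(C)$ is an odd element of $G$. If $c$ is odd, then by \eqref{eq:h}, (F2) and (F3) the total size of $\D$ is even and $\Sigma(C)\in c+2G$ is odd. If $c$ is even, then $|G|$ is even and, by hypothesis, $b$ is even too. In this case the total size of $\D$ is odd and $\Sigma(C)\in 2G$ is even. In both cases \eqref{eq:parity} holds with $M=0$, $a=s_1$ and $\A=\D$, so Proposition \ref{prop:lift} gives a hamiltonian cycle of $\Cay[G:S]$.
\end{proof}

\begin{ex}
Let $G=\Z_{105}$ and $(s_1,s_2,s_3)=(35,21,15)$, so that $(n_1,n_2,n_3)=(3,5,7)$. Conditions \eqref{eq:close} and \eqref{eq:h} give $h\equiv8\pmod{10}$, and we use the sequence $(1,1,3,1,2,0,0)$. Then $\Sigma(C)=20\cdot21+7\cdot15=0$. In the proof of Proposition \ref{prop:lift} the permutation $\sigma$ is the identity of $\Z_3$. The first two detours contribute $\pi_2=(0,1)$ and $\pi_1=(1,2)$, whose product is a $3$-cycle.

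Now let $G=\Z_{210}$ and $(s_1,\ldots,s_4)=(105,70,42,30)$, so that $(n_1,\ldots,n_4)=(2,3,5,7)$. Here $h\equiv3\pmod{10}$, and the sequence $(1,1,3,1,3,1,3)$ gives a frame modulo $\langle35\rangle$ whose cycle has length $22$. Lifting along $70$, with all the detours except the fourth in $\A$, we get a frame modulo $\langle105\rangle$. It has three detours of size $1$, and its cycle has length $102$ and label sum $0$. As $3+2$ is odd, lifting along $105$ gives a hamiltonian cycle.
\end{ex}

The numerical conditions in Theorem \ref{th:chain} are automatic when $|G|$ has no small prime divisor, and then minimality is not needed.

\begin{cor}
Let $S$ generate an abelian group $G$ of order coprime to $30$. If there are $a,b\in S$ with $0\neq\langle a\rangle\neq\langle a,b\rangle\neq G$, then $\Cay[G:S]$ is hamiltonian.
\end{cor}

\begin{proof}
Start with $s_1=a$ and $s_2=b$, and keep adding elements of $S$ outside the subgroup generated so far until $G$ is reached. Then $d\geq3$, all elements of $G$ are odd, and all the $n_i$ are at least $7$. So Theorem \ref{th:chain}(a) applies.
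\end{proof}

For a minimal generating set of a cyclic group, the conditions can always be met by choosing the order of the generators.

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $G=\Z_v$ and $d=|S|$. For $s\in S$ put
$$m(s)=|G:\langle S\setminus\{s\}\rangle|.$$
This is the greatest common divisor of $v$ and the elements of $S\setminus\{s\}$. By minimality $m(s)\geq2$. The numbers $m(s)$ are pairwise coprime, because a prime dividing two of them would divide $v$ and every element of $S$. In particular they are distinct.

For any ordering $s_1,\ldots,s_d$ of $S$, the group $G_i/G_{i-1}$ maps onto $G/\langle S\setminus\{s_i\}\rangle$. Therefore
$$m(s_i)\text{ divides }n_i\text{ for all }i,\qquad\text{and}\qquad n_d=m(s_d).$$
In particular all the $n_i$ are greater than $1$.

Since $S$ generates $\Z_v$, it contains an odd element. Among the odd elements of $S$, let $s_1$ be the one for which $m$ is smallest. For $s\neq s_1$ the number $m(s)$ divides $|G:\langle s_1\rangle|$, so it is odd. Let $x$ and $y$ be the two elements of $S\setminus\{s_1\}$ with the largest values of $m$, where $m(x)<m(y)$.

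If $y$ is odd or $x$ is even, put $s_{d-1}=x$ and $s_d=y$. The values of $m$ on $S\setminus\{s_1\}$ are $d-1$ distinct odd integers greater than $1$, so $m(x)\geq2d-3$ and $m(y)\geq2d-1$.

Otherwise $x$ is odd, and we put $s_{d-1}=y$ and $s_d=x$. Now $m(s_1)$ divides $|G:\langle x\rangle|$, so it is odd as well, and $m(s_1)<m(x)$ by the choice of $s_1$. Thus $m(x)$ is the second largest of $d$ distinct odd integers greater than $1$, and $m(y)>m(x)\geq2d-1$.

In both cases, order the remaining elements of $S$ arbitrarily. Then $s_1$ is odd, $s_d$ is odd or $s_{d-1}$ is even, and
$$n_{d-1}\geq2d-3,\qquad n_d\geq2d-1.$$
If $d\geq4$, Theorem \ref{th:chain}(a) applies. If $d=3$, then $n_3\geq5$. Modulo $\langle s_1,s_3\rangle$ the element $n_3(s_3-s_2)$ equals $-n_3s_2$. This is non-zero, because in that quotient $s_2$ has order $m(s_2)>1$, which is coprime to $n_3=m(s_3)$. Hence $n_3(s_3-s_2)\notin G_1$, and Theorem \ref{th:chain}(b) applies.
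\end{proof}

\end{document}
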